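\documentclass[12pt,twoside,leqno,final]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\bB}{{\mathbb S}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\X}{{\mathcal X}^p_s}
\newcommand{\M}{{\mathcal M}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\z}{\zeta}
\newcommand{\ov}{\overline}
\newcommand{\re}{\operatorname{Re}}

\title[Bounded solutions of $\overline\partial$ and holomorphic potentials]{On bounded solutions of the $\overline\partial$-equation,\\ holomorphic potentials and multipliers\\ for Hardy-Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

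\begin{document}

\begin{abstract}
We characterize the regular majorants on the unit ball of $\C^n$ below which the equation $\db u=\omega$ always has a bounded solution: Carleson's condition must hold for all the representing measures of the ball algebra. This extends the $\db$-theorems of Carleson and Wolff to several variables. Domination by the Levi form of a bounded plurisubharmonic function is not sufficient. We also show that the corresponding problem for multipliers of $H^p_s$ is always solvable if and only if $n-sp<1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the following question on the unit ball $\B$ of $\C^n$: when can a function be made holomorphic by a bounded correction? The question underlies the construction of bounded holomorphic functions and, more generally, of pointwise multipliers of Hardy-Sobolev spaces.

Let $\sigma$ and $\nu$ be the normalized Lebesgue measures on the sphere $\bB$ and on $\B$, and let $R$ be the radial derivative. For $1<p<\infty$ and $s\in\R$, a holomorphic function $g$ is in $H^p_s$ when $(1+R)^sg\in H^p$. The multiplier algebra $Mult(H^p_s)$ is $H^\infty$ for $s=0$. For $s>0$ we have (see \cite{OF} and \cite[Theorem 2.5]{CFO})
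\begin{equation}\label{eqn:mult}
Mult(H^p_s)=H^\infty\cap CF^{p,2}_s,
\end{equation}
where $\|g\|_{CF^{p,2}_s}$ is the norm of $(1+R)^kg$, $k=[s]+1$, as a multiplier from $H^p_s$ to $H^p_{s-k}$. The second condition in \eqref{eqn:mult} behaves well under integral operators, and the difficulty lies in the first one. Cascante, F\`abrega and Ortega \cite{CFO} proved that several holomorphic potentials are multipliers as soon as they are bounded, and used this, in the range $n-sp<1$, to solve corona problems with special data. We will see that holomorphic potentials govern the general problem.

We begin with $s=0$, that is, with bounded solutions of $\db u=\omega$. In the disc these exist if $|\omega|d\nu$ is a Carleson measure (Carleson \cite{Ca}), or if $(|\omega|^2+|\p\omega|)(1-|z|)d\nu$ is one (Wolff, see \cite[Chapter VIII]{Gar}). Jones \cite{Jo} gave an explicit solution in the first case.

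For $n\ge2$, forms with bounded coefficients have bounded solutions \cite{GL,He}. Varopoulos \cite{Va} showed that the natural Carleson condition gives solutions with boundary values in $BMO$, but not in $L^\infty$; see also \cite{Be1}. Forms that are bounded in the Bergman metric have solutions of logarithmic growth, and bounded ones under additional decay (see \cite{DLT} and its references). Recently Pan, Wang and Yu \cite{PWY} constructed a counterexample to the corona theorem in $\B$. We are not aware of any earlier necessary and sufficient condition that takes the place of Carleson's when $n\geq 2$. Our main result provides one.

The size of a form $\omega$ at $z$ will be its norm $\|\omega\|(z)$ in the invariant metric
$$
|X|_z^2=\frac{|X|^2}{1-|z|^2}+\frac{|X\ov z|^2}{(1-|z|^2)^2},\qquad X\ov z=\sum_jX_j\ov z_j.
$$
A smooth function $a:\B\to(0,1]$ is an \emph{admissible majorant} if there are $C_0\ge1$ and $0<\theta<1/2$ such that
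\begin{equation}\label{eqn:adm}
\|da\|\le C_0\,a,\qquad \frac{a(tz)}{(1-|tz|^2)^\theta}\le C_0\,\frac{a(z)}{(1-|z|^2)^\theta}\quad(0\le t\le1).
\end{equation}
The first condition is a Harnack inequality. The second says that along the radii $a$ decays more slowly than $(1-|z|^2)^{1/2}$, which for $n\ge2$ is the size of a generic form that is smooth on $\ov\B$. Writing $z'=z/|z|$, we associate to $a$ the potential
$$
W_a(z):=\int_0^{|z|}a(rz')\frac{r\,dr}{1-r^2},\qquad z\in\ov\B .
$$
Let $I(z)=\{\z\in\bB:|1-z\ov\z|<2(1-|z|^2)\}$. Let $\M_z$ be the set of representing measures of $z$, that is, of probability measures $\rho$ on $\bB$ such that $\int g\,d\rho=g(z)$ for all $g$ in the ball algebra $A(\B)$.

\begin{thm}\label{thm:main}
For an admissible majorant $a$, the following conditions are equivalent.
\begin{enumerate}
\item\label{item:carleson} The equation $\db u=\omega$ has a bounded solution for every smooth $\db$-closed $(0,1)$-form on $\B$ with $\|\omega\|\le a$.
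\item\label{item:wolff} The equation $\db u=\omega$ has a bounded solution for every smooth $\db$-closed $(0,1)$-form on $\B$ with $\|\omega\|^2+\|d\omega\|\le a$.
\item\label{item:rep} $\displaystyle [a]:=\sup_{z\in\B}\ \sup_{\rho\in\M_z}\ \int_{I(z)}\int_{|z|}^1a(r\z)\frac{r\,dr}{1-r^2}\,d\rho(\z)<\infty$.
\item\label{item:pot} There is a holomorphic function $F$ such that $F-W_a$ is bounded on $\B$.
\end{enumerate}
In this case the bounds depend only on $n$, $\theta$, $C_0$ and $[a]$, and the solution in \eqref{item:carleson} is given by a linear integral operator.
\end{thm}

If $n=1$, then $\M_z$ consists of the Poisson measure, \eqref{item:rep} says that $a(1-|z|^2)^{-1}d\nu$ is a Carleson measure, and \eqref{item:carleson} and \eqref{item:wolff} are the conclusions of Carleson and Wolff. If $n\ge2$, then \eqref{item:rep} for the Poisson-Szeg\"o measure alone is the condition of Varopoulos. So the gap between $BMO$ and $L^\infty$ is accounted for exactly by the other representing measures. Condition \eqref{item:pot} shows that it is enough to solve the equation for the single form $\db W_a$.

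One could hope for a criterion in terms of plurisubharmonic functions. In the disc, Green's formula gives Carleson's condition whenever $a\le(1-|z|^2)^2\Delta\varphi$ with $\varphi$ bounded, and sup-norm versions of H\"ormander's estimate in the ball were studied by Berndtsson \cite{Be2}. The next theorem shows that this fails for $n\ge2$, even when the Levi form dominates the data in all directions.

\begin{thm}\label{thm:psh}
Let $n\ge2$. There are an admissible majorant $a$, a bounded plurisubharmonic function $\varphi$ and a smooth $\db$-closed $(0,1)$-form $\omega$ on $\B$ such that
$$
\|\omega\|+\|d\omega\|\le a,\qquad i\p\db\varphi\ge a\;i\p\db\log\frac1{1-|z|^2},
$$
and $\db u=\omega$ has no bounded solution.
\end{thm}

Our second subject is the case $s>0$, where the holomorphic function must also satisfy the Carleson condition in \eqref{eqn:mult}. The natural data are now the nonisotropic Riesz potentials
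$$
\I_s(f)(\z)=\int_\bB\frac{f(\eta)}{|1-\z\ov\eta|^{n-s}}\,d\sigma(\eta)
$$
of functions $f$ such that $|f|^pd\sigma$ is a trace measure, that is,
$$
\|f\|_{\X}:=\sup\{\|f\,\I_s(g)\|_{L^p}:\ \|g\|_{L^p}\le1\}<\infty .
$$

\begin{thm}\label{thm:HS}
Let $1<p<\infty$ and $0<s<n/p$.
\begin{enumerate}
\item\label{item:HS1} If $n-sp<1$, then for every $f\in\X$ there is a holomorphic function $h$ such that
$$
\|\I_s(f)-h\|_{L^\infty(\bB)}+\|h\|_{CF^{p,2}_s}\lesssim\|f\|_{\X},\qquad \|h\|_{H^p_s}\lesssim\|f\|_{L^p}.
$$
In particular, if $\I_s(f)$ is bounded, then $h\in Mult(H^p_s)$.
\item\label{item:HS2} If $n-sp\ge1$, there is $f\in\X$ such that $\I_s(f)-h\notin L^\infty(\bB)$ for every $h\in H^1$.
\end{enumerate}
\end{thm}

The holomorphic potentials of \cite{CV} and \cite{CFO} are attached to positive measures, and their real parts dominate a real potential up to a multiplicative constant. Here $f$ is complex, and the error is additive and independent of $\|\I_s(f)\|_\infty$. For related results in the disc see Xiao \cite{Xi}, and for the corona theorem with $p=2$ see \cite{CSW}. In critical Sobolev spaces, bounded corrections were found by Bourgain and Brezis \cite{BB} and, for $\db_b$ on the Heisenberg group, by Wang and Yung \cite{WY}.

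The proofs borrow several ideas. Damping a kernel by holomorphic functions with positive real part is due to Jones \cite{Jo}. We obtain these functions by duality and insert them in the formulas of Berndtsson and Andersson \cite{BA}. The passage from \eqref{item:carleson} to \eqref{item:wolff} in Theorem \ref{thm:main} uses a Riccati equation, which is a continuous form of Uchiyama's orthogonal increments \cite{Uc}. The scale by scale correction in Theorem \ref{thm:HS} is in the spirit of \cite{Jo,BB}, and uses the positivity of $\re(1-z\ov\z)^{-\lambda}$, $0<\lambda<1$, as in \cite{CV}.

The paper is arranged in the following way. Section \ref{sec:prel} collects notation and known results. Theorems \ref{thm:main}, \ref{thm:psh} and \ref{thm:HS} are proved in Sections \ref{sec:rep}, \ref{sec:psh} and \ref{sec:HS}, respectively. Section \ref{sec:appl} contains explicit examples of majorants, a corona theorem, a Fefferman-Stein decomposition and a construction of invertible multipliers. The solution formula used in Section \ref{sec:rep} is established in Section \ref{sec:formula}.

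\section{Preliminaries}\label{sec:prel}

\subsection{The invariant metric}
We refer to \cite{Ru} for the geometry of the ball. Let $\varphi_w$ be the involution of $\B$ that exchanges $0$ and $w$, let $\beta$ be the distance induced by $|X|_z$, and put
$$
d\tau(z)=\frac{d\nu(z)}{(1-|z|^2)^{n+1}},\qquad J(z,w)=\frac{1-|w|^2}{1-z\ov w}.
$$
Then $|J|\le2$, $\tanh\beta(z,w)=|\varphi_w(z)|$ and
\begin{equation}\label{eqn:cosh}
\cosh^2\beta(z,w)=\frac{|1-z\ov w|^2}{(1-|z|^2)(1-|w|^2)},\qquad |w-z|_w=\frac{|\varphi_w(z)|}{|J(z,w)|}.
\end{equation}
The function $d(z,w)=|1-z\ov w|^{1/2}$ satisfies the triangle inequality on $\ov\B$. We write $B(\z,t)=\{\eta\in\bB:|1-\z\ov\eta|<t\}$.

For a complex $m$-form $\alpha$, the norm $\|\alpha\|(z)$ is the supremum of $|\alpha_z(X_1,\dots,X_m)|$ over real tangent vectors $X_j\in\C^n$ with $|X_j|_z\le1$. We have $\|\alpha\wedge\alpha'\|\lesssim\|\alpha\|\|\alpha'\|$, and taking the component of a given bidegree does not increase the norm. Also $\|d\log(1-|z|^2)\|\le2$.

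Let $G$ be holomorphic. By the Schwarz lemma, $\|dG\|\le1$ if $|G|\le1$. If $\re G>0$, then $\|d\log G\|\le2$, and hence
\begin{equation}\label{eqn:harnack}
|G(z)|\le e^{2\beta(z,w)}|G(w)|.
\end{equation}

We fix a maximal sequence $(w_i)$ with $\beta(w_i,w_l)\ge1/10$ for $i\ne l$, and put $\Delta_i=\{w:\beta(w,w_i)<1/5\}$. These balls have bounded overlap, and there is a smooth partition of unity $(\chi_i)$ subordinate to them with $\|d\chi_i\|\lesssim1$. A ball of radius $r$ contains $O(e^{2nr})$ of the points $w_i$.

Finally, the Hahn-Banach theorem gives, for real $\phi\in C(\bB)$ and $w\in\B$,
\begin{equation}\label{eqn:HB}
\inf\{\re G(w):G\in A(\B),\ \re G\ge\phi\text{ on }\bB\}=\max_{\rho\in\M_w}\int_\bB\phi\,d\rho
\end{equation}
(see \cite[Chapter II]{Gam}).

\subsection{Integration along the radii}
For a $1$-form $\eta$ and a $2$-form $\Theta$ let
$$
H\eta(z)=\int_0^1\eta_{tz}(z)\,dt,\qquad (H\Theta)_z(X)=\int_0^1t\,\Theta_{tz}(z,X)\,dt .
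$$
Poincar\'e's formula reads $d(H\eta)=\eta-H(d\eta)$. In the next two lemmas $a$ is an admissible majorant.

\begin{lem}\label{lem:H}
If $\|\Theta\|\le a$ on the segment $[0,z]$, then $\|H\Theta\|(z)\lesssim a(z)$.
\end{lem}

\begin{proof}
The definition of the metric gives
$$
|z|_{tz}=\frac{|z|}{1-|tz|^2},\qquad |X|_{tz}\le\Big(\frac{1-|z|^2}{1-|tz|^2}\Big)^{1/2}|X|_z .
$$
Hence, by \eqref{eqn:adm} and because $\theta<1/2$,
$$
\|H\Theta\|(z)\le C_0\,a(z)(1-|z|^2)^{1/2-\theta}\int_0^{|z|}(1-r^2)^{\theta-3/2}dr\lesssim a(z).\qedhere
$$
\end{proof}

\begin{lem}\label{lem:W}
We have $\|dW_a\|\lesssim a$, and there is a smooth function $\widetilde W$ on $\B$ with
$$
|\widetilde W-W_a|+\|d\widetilde W\|+\|\p\db\widetilde W\|\lesssim a .
$$
\end{lem}

\begin{proof}
Note that $W_a=H\eta$, where $\eta=-\frac a2\,d\log(1-|z|^2)$. Since $\|\eta\|+\|d\eta\|\lesssim a$, the first assertion follows from Poincar\'e's formula and Lemma \ref{lem:H}.

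Let $\widetilde W(z)=\int W_a(w)\vartheta(|\varphi_w(z)|^2)\,d\tau(w)$, where $\vartheta\ge0$ is smooth, vanishes on $[1/2,1]$, and is normalized so that the kernel has integral $1$. By invariance, the forms obtained by applying $d$ or $\p\db$ in $z$ to the kernel have bounded norms. Their integrals in $w$ vanish. As $|W_a(w)-W_a(z)|\lesssim a(z)$ on the support of the kernel, the estimates follow.
\end{proof}

\subsection{Hardy-Sobolev spaces and trace measures}
Let $\Gamma(\z)=\{z\in\B:\z\in I(z)\}$ and $\mathcal A(\phi)(\z)=(\int_{\Gamma(\z)}|\phi|^2d\tau)^{1/2}$. If $t\in\R$ and $m>t$ is a nonnegative integer, then (see \cite[Section 2]{CFO})
\begin{equation}\label{eqn:area}
\|g\|_{H^p_t}\approx\big\|\mathcal A\big((1-|z|^2)^{m-t}(1+R)^mg\big)\big\|_{L^p}.
\end{equation}
For $z\in\Gamma(\z)$ and $\eta\in\bB$ we have $|1-z\ov\eta|\approx1-|z|+|1-\z\ov\eta|$. If $0<s<n$, each $g\in H^p_s$ can be written as $\int(1-z\ov\eta)^{s-n}\phi(\eta)d\sigma(\eta)$ with $\|\phi\|_{L^p}\lesssim\|g\|_{H^p_s}$, and therefore
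\begin{equation}\label{eqn:max}
\sup_{\Gamma(\z)}|g|\lesssim\I_s(|\phi|)(\z).
\end{equation}

Let $M$ be the Hardy-Littlewood maximal operator for the balls $B(\z,t)$. A weight $w$ is in $A_1$ if $Mw\le Cw$. In inequalities that involve such a weight, the constant may depend on $w$ only through $C$. We need three known results.

\begin{prop}\label{prop:known}
Let $1<p<\infty$, $0<s<n/p$, and let $\mu$ be a finite positive measure on $\bB$.
\begin{enumerate}
\item\label{item:MW} If $0<\alpha<n$ and $w\in A_1$, then
$$
\int_\bB\I_\alpha(\mu)^pw\,d\sigma\lesssim\int_\bB\Big(\sup_{t>0}\frac{\mu(B(\z,t))}{t^{n-\alpha}}\Big)^pw(\z)\,d\sigma(\z).
$$
\item\label{item:MV} If $\int|g|^pw\,d\sigma\lesssim\int|f|^pw\,d\sigma$ for all $w\in A_1$, then $\|g\|_{\X}\lesssim\|f\|_{\X}$.
\item\label{item:Wolff} The measure $\mathcal W(\mu)^{1-p}d\mu$ is a trace measure, where
$$
\mathcal W(\mu)(\z)=\int_0^2\Big(\frac{\mu(B(\z,t))}{t^{n-sp}}\Big)^{1/(p-1)}\frac{dt}t .
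$$
\end{enumerate}
\end{prop}

The first is the inequality of Muckenhoupt and Wheeden \cite{MW}; see \cite{PW} for spaces of homogeneous type. The second is the nonisotropic form of \cite[Lemma 3.1]{MV}; see \cite[Proposition 5.5]{CFO}. The third is \cite[Proposition 6.2]{CFO}.

\section{Representing measures and holomorphic potentials}\label{sec:rep}

\subsection{A solution operator with holomorphic damping factors}
The following theorem says that any family of bounded holomorphic functions can be built into a solution kernel for $\db$. Its proof is independent of the rest of the paper and is given in Section \ref{sec:formula}.

\begin{thm}\label{thm:formula}
Let $N>2n$ be an integer and $c>0$. Let $E_i$ be holomorphic functions with $|E_i|\le1$ on $\B$ and $|E_i|\ge c$ on $\Delta_i$. There is a linear integral operator $T$ such that, for every smooth $\db$-closed $(0,1)$-form $\omega$ with $\|\omega\|$ bounded, $\db T\omega=\omega$ in the sense of distributions and
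\begin{equation}\label{eqn:T}
|T\omega(z)|\le C(n,N,c)\int_\B\|\omega\|(w)\,\frac{|J(z,w)|^N}{|\varphi_w(z)|^{2n-1}}\,\max_{i:\,w\in\Delta_i}|E_i(z)|\,d\tau(w).
\end{equation}
\end{thm}

The condition on representing measures provides suitable factors $E_i$. To state their decay, observe that if $|w|<|z|$ and $v=|w|z'$, then $|1-v\ov w|\le2|1-z\ov w|$. So \eqref{eqn:cosh} gives
\begin{equation}\label{eqn:dist}
e^{\beta(w,\,|w|z')}\le4\,|J(z,w)|^{-1},\qquad|w|<|z|.
\end{equation}

\begin{prop}\label{prop:E}
Let $a$ be admissible and $[a]<\infty$. There are holomorphic functions $E_i$ with $|E_i|\le1$ on $\B$ and $|E_i|\gtrsim1$ on $\Delta_i$, such that
$$
|E_i(z)|\lesssim\frac{|J(z,w)|^{-4n-6}}{\big(1+W_a(z)-W_a(|w|z')\big)^2},\qquad w\in\Delta_i,\ |w|<|z|.
$$
\end{prop}

\begin{proof}
For each $l$, the function
$$
\phi_l(\z)=\mathbf 1_{I(w_l)}(\z)\int_{|w_l|}^1a(r\z)\frac{r\,dr}{1-r^2}
$$
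is lower semicontinuous on $\bB$. It is therefore the increasing limit of continuous functions $\phi_{l,j}\ge0$. By \eqref{eqn:HB} there are $G_{l,j}\in A(\B)$ with $\re G_{l,j}\ge\phi_{l,j}$ on $\bB$ and, after adding a constant, $G_{l,j}(w_l)=[a]+1$. These functions form a normal family. A limit $G_l$ satisfies
$$
G_l(w_l)=[a]+1,\qquad\re G_l\ge P[\phi_l]\quad\text{on }\B,
$$
where $P$ is the Poisson-Szeg\"o integral. Define
$$
F_i=\sum_le^{-(2n+3)\beta(w_i,w_l)}G_l,\qquad E_i=(1+F_i)^{-2}.
$$
Since $\sum_le^{-(2n+1)\beta(w_i,w_l)}\lesssim1$, \eqref{eqn:harnack} shows that the series converges locally uniformly and that $|F_i|\lesssim1$ on $\Delta_i$. Also $\re F_i\ge0$. This proves the first two properties.

Now let $w\in\Delta_i$, $|w|<|z|$ and $v=|w|z'$. Choose $l$ with $\beta(v,w_l)<1/10$, and let $\z\in B:=B(z',(1-|z|)/100)$. Since $|1-v\ov{z'}|\le1-|v|^2$, we have
$$
|1-w_l\ov{z'}|\le e^{1/5}(1-|v|^2),\qquad1-|v|^2\le e^{1/5}(1-|w_l|^2).
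$$
The triangle inequality for $d$ then gives
$$
|1-w_l\ov\z|\le(e^{1/10}+1/10)^2e^{1/5}(1-|w_l|^2)<2(1-|w_l|^2),
$$
so that $\z\in I(w_l)$. For $r\le|z|$ we have $\beta(r\z,rz')\lesssim1$ by \eqref{eqn:cosh}, and hence $a(r\z)\approx a(rz')$. The integral of $r\,dr/(1-r^2)$ between $|w|$ and $|w_l|$ is at most $1/10$. Consequently
$$
1+\phi_l(\z)\gtrsim1+W_a(z)-W_a(v),\qquad\z\in B .
$$
As $P[\mathbf 1_B](z)\gtrsim1$, the same lower bound holds for $1+\re G_l(z)$. Finally,
$$
|1+F_i(z)|\ge e^{-(2n+3)\beta(w_i,w_l)}\big(1+\re G_l(z)\big),
$$
and $e^{-\beta(w_i,w_l)}\gtrsim|J(z,w)|$ by \eqref{eqn:dist}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
\eqref{item:rep}$\Rightarrow$\eqref{item:carleson}. Apply Theorem \ref{thm:formula} with the functions of Proposition \ref{prop:E} and an integer $N\ge5n+7+C_0$. Let $\|\omega\|\le a$.

By invariance, the set $\{w:\beta(z,w)\le1\}$ contributes a bounded amount to \eqref{eqn:T}. Outside this set $|\varphi_w(z)|\gtrsim1$. By \cite[Proposition 1.4.10]{Ru},
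\begin{equation}\label{eqn:sphere}
\int_\bB\frac{|J(z,r\z)|^{n+1}}{(1-r^2)^{n+1}}\,d\sigma(\z)\lesssim\frac1{1-r|z|}.
\end{equation}
Thus the remaining points with $|w|\ge|z|$ contribute at most a constant times $\int_{|z|}^1(1-|z|)^{-1}dr=1$.

If $|w|<|z|$, then \eqref{eqn:adm} and \eqref{eqn:dist} give $a(w)\lesssim|J(z,w)|^{-C_0}a(|w|z')$. By Proposition \ref{prop:E} and \eqref{eqn:sphere}, these points contribute at most a constant times
$$
\int_0^{|z|}\frac{a(rz')}{\big(1+W_a(z)-W_a(rz')\big)^2}\frac{r\,dr}{1-r^2}=\int_0^{W_a(z)}\frac{dx}{(1+x)^2}\le1 .
$$
Hence $T\omega$ is bounded. By elliptic regularity it agrees almost everywhere with a smooth solution.

\medskip
\eqref{item:carleson}$\Rightarrow$\eqref{item:wolff}. Let $\|\omega\|^2+\|d\omega\|\le a$ and $0<\e<1$. For $z\in\B$ consider the Riccati equation
$$
\p_ty=\e\big(\omega_{tz}(z)-y^2\,\ov{\omega_{tz}(z)}\big),\qquad y(0,z)=0 .
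$$
Since
$$
\p_t(1-|y|^2)=-2\e\re\big(\ov y\,\omega_{tz}(z)\big)(1-|y|^2),
$$
the solution stays in the unit disc and exists for $0\le t\le1$. The function $v(z)=y(1,z)$ is smooth, $|v|<1$, and $y(t,z)=v(tz)$ by uniqueness. Therefore
$$
v=H\eta,\qquad\eta:=\e(\omega-v^2\ov\omega).
$$
Put $\xi=dv-\eta=-H(d\eta)$. We have $dv\wedge\ov\omega=\e\,\omega\wedge\ov\omega+\xi\wedge\ov\omega$, and so
$$
d\eta=\e(d\omega-v^2d\ov\omega)-2\e v\,(\e\,\omega\wedge\ov\omega+\xi\wedge\ov\omega).
$$
As $\|\omega\|\le1$, this gives $\|d\eta\|\lesssim\e(a+\|\xi\|)$.

For $r<1$ let $m_r$ be the maximum of $\|\xi\|/a$ on $\{|z|\le r\}$, which is finite. Lemma \ref{lem:H} yields $m_r\le C\e(1+m_r)$, with $C$ independent of $r$ and $\e$. We fix $\e$ with $C\e\le1/2$, and obtain $\|\xi\|\le a$ on $\B$.

The $(0,1)$-component of $\xi$ is $\db v-\e\omega$, which is $\db$-closed. By \eqref{item:carleson} it equals $\db v_1$ with $v_1$ bounded. Then $u=(v-v_1)/\e$ is a bounded solution of $\db u=\omega$.

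\medskip
\eqref{item:wolff}$\Rightarrow$\eqref{item:pot}. By Lemma \ref{lem:W}, for a small $c>0$ the form
\begin{equation}\label{eqn:test}
\omega_a:=c\,\db\widetilde W\quad\text{satisfies}\quad\|\omega_a\|+\|d\omega_a\|\le a .
\end{equation}
Since $a\le1$, \eqref{item:wolff} gives a bounded $u$ with $\db u=\omega_a$. The function $F=\widetilde W-u/c$ is holomorphic, and $F-W_a$ is bounded.

\medskip
\eqref{item:pot}$\Rightarrow$\eqref{item:rep}. Suppose that $|F-W_a|\le C$. Let $\rho\in\M_z$ and $r=|z|<t<1$. Then
\begin{align*}
\int_\bB\big(W_a(t\z)-W_a(r\z)\big)d\rho(\z)&\le2C+\re\big(F(tz)-F(rz)\big)\\
&\le4C+\int_{r^2}^r\frac{x\,dx}{1-x^2}\le4C+1 .
\end{align*}
Letting $t\to1$ we get $[a]\le4C+1$.
\end{proof}

\begin{rem}
The implication \eqref{item:rep}$\Rightarrow$\eqref{item:carleson} does not use the second condition in \eqref{eqn:adm}. The last step shows that $I(z)$ can be replaced by $\bB$ in \eqref{item:rep}.
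\end{rem}

\section{Plurisubharmonic majorants}\label{sec:psh}

In this section $n\ge2$ and $q(z)=z_1^2+\dots+z_n^2$. We use a transverse curve on $\bB$ that is negligible for plurisubharmonic functions. Lacunary series were used to produce complete pluripolar graphs and curves in \cite{LMP,Ed}. The fact that transverse curves are not negligible for holomorphic functions goes back to Nagel and Rudin \cite{NR}.

\begin{lem}\label{lem:curve}
There is a $2\pi$-periodic $C^1$ curve $\gamma:\R\to\bB$ with $\gamma'\,\ov\gamma=i$, whose image $K$ has the following property. For every open set $V\supset K$ and every $\e>0$ there is $\psi\in C(\ov\B)$, plurisubharmonic in $\B$, such that
$$
-1\le\psi\le0,\qquad\psi=-1\text{ on }K,\qquad\psi\ge-\e\text{ on }\ov\B\setminus V .
$$
\end{lem}

\begin{proof}
Let $m_j=4^{j!}$ and
$$
\phi_j(\lambda)=\frac12+\sum_{l=1}^jm_l^{-2}(\lambda^{m_l}+\lambda^{-m_l}).
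$$
On the unit circle, $\phi_j$ converges to a $C^1$ function $\phi$ with values in $(1/4,3/4)$. Define
$$
\gamma(x)=e^{ix}\Big(\sqrt{1-\phi(e^{2ix})},\sqrt{\phi(e^{2ix})},0,\dots,0\Big).
$$
The vector in parentheses is real and has length one, so $\gamma'\,\ov\gamma=i$. On $K$ we have $|q|=1$ and $z_2^2=q\,\phi(q)$.

Consider the polynomials $P_j=q^{m_j-1}z_2^2-q^{m_j}\phi_j(q)$. Their constant term is $-m_j^{-2}$, and all the other terms contain a power of $q$ with exponent at least $m_j/2$. Hence
$$
|P_j|\le2\ \text{ and }\ |P_j+m_j^{-2}|\le2|z|^{m_j}\ \text{ on }\ov\B,\qquad|P_j|\le4m_{j+1}^{-2}\ \text{ on }K.
$$
The plurisubharmonic functions
$$
p_j=\frac{\log(|P_j|/2)}{\log(m_{j+1}^2/2)}
$$
thus satisfy $p_j\le0$ on $\ov\B$ and $p_j\le-1$ on $K$. Since $\log m_j/\log m_{j+1}\to0$, they tend to $0$ uniformly on compact subsets of $\B$.

Take $\chi\in C_c^\infty(V)$ with $0\le\chi\le1$ and $\chi=1$ on $K$, and take $C>0$ such that $C|z|^2-\chi$ is plurisubharmonic. Choose $j$ so that $p_j\ge-\e$ wherever $C(1-|z|^2)\ge\e$. Then $\psi=\max\{p_j,\,C(|z|^2-1)-\chi,\,-1\}$ has the required properties.
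\end{proof}

\subsection{Proof of Theorem \ref{thm:psh}}

\begin{proof}
Write $t=1-|z|^2$, $y=\log(1/t)$ and $\Omega=i\p\db y$, so that $i\p y\wedge\db y\le\Omega$.

We first construct one term of the majorant. Let $V\supset K$ be open, let $0<\e<1$, and take $\chi\in C^\infty_c(V)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. For $\delta>0$ put
$$
g=\frac\delta{\delta+t^{1/4}},\qquad v=\chi g-\e t^{1/4},\qquad\alpha=\chi g(1-g)+\e t^{1/4}.
$$
We claim that, for all small $\delta$,
\begin{enumerate}
\item[(a)] $i\p\db v\ge\frac18\alpha\,\Omega$;
\item[(b)] $\alpha$ satisfies \eqref{eqn:adm} with $\theta=1/4$ and $C_0=2$;
\item[(c)] $W_\alpha\ge1$ on $K$.
\end{enumerate}

As a function of $y$, $g$ satisfies $g'=g(1-g)/4$ and $|g''|\le g'/4$. Hence $i\p\db g\ge\frac3{16}g(1-g)\Omega$, and in the same way $i\p\db(-t^{1/4})\ge\frac3{16}t^{1/4}\Omega$. We have $\|d\chi\|+\|\p\db\chi\|\le C_\chi t^{1/2}$ and $g\le\delta t^{-1/4}$. So the terms of $i\p\db v$ and of $d\alpha$ that contain a derivative of $\chi$ have norm at most $C_\chi\delta t^{1/4}$. This gives (a) and the first half of (b).

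Next, $t^{-1/4}\alpha=\chi\delta(\delta+t^{1/4})^{-2}+\e$. The factor $\delta(\delta+t^{1/4})^{-2}$ increases along the radii and is at most $\delta/t$, while $\chi(rz)\le\chi(z)+C_\chi t(rz)$ for $0\le r\le1$. Thus $(t^{-1/4}\alpha)(rz)\le(t^{-1/4}\alpha)(z)+C_\chi\delta$, which completes (b). Finally, along the radius that ends at $\z\in K$ we have $W_\alpha(\z)\ge2\int\chi\,g'\,dy$, and this tends to $2$ uniformly on $K$ as $\delta\to0$. The claim is proved.

We now iterate, starting with $V_1=\C^n$. Given $V_j$, let $v_j$ and $\alpha_j$ be as above, with $\e_j=2^{-j}$ and $\delta_j\le\delta_{j-1}/2$. Let $\psi_j$ be given by Lemma \ref{lem:curve} for $V_j$ and $\e_j$. The function $v_j+\psi_j$ is continuous on $\ov\B$ and vanishes on $K$. Its modulus is at most $2$ everywhere, and at most $2\e_j$ outside $V_j$. Choose an open set $V_{j+1}$ with
$$
K\subset V_{j+1}\subset V_j\cap\{|z|>1-\e_j\},\qquad|v_j+\psi_j|\le2\e_j\text{ on }V_{j+1}\cap\ov\B .
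$$

Each point lies in at most one of the sets $V_j\setminus V_{j+1}$. Therefore $\varphi=\sum_j(v_j+\psi_j)$ converges locally uniformly in $\B$, and $|\varphi|\le4$. By (a), $i\p\db\varphi\ge\frac18\sum_j\alpha_j\,\Omega$. The function $\sum_j\alpha_j$ is smooth. It is also bounded, because $g_j(1-g_j)\le\min\{\delta_jt^{-1/4},t^{1/4}/\delta_j\}$. For a small $c>0$, then, $a=c\sum_j\alpha_j$ is admissible by (b), $i\p\db\varphi\ge a\Omega$, and $W_a=\infty$ on $K$ by (c).

Let $\omega=\omega_a$ be the form in \eqref{eqn:test}, and suppose that $\db u=\omega$ has a bounded solution. Then $F-W_a$ is bounded for some holomorphic $F$. By Lemma \ref{lem:W} the oscillation of $F$ on balls of radius one is uniformly bounded, so $\|dF\|\lesssim1$.

The vector $Y=\gamma'-i\gamma$ satisfies $Y\ov\gamma=0$, and hence $|Y|_{r\gamma}=|Y|(1-r^2)^{-1/2}$. By periodicity, $\int_0^{2\pi}dF_{r\gamma}(\gamma')dx=0$. It follows that
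$$
\Big|\frac d{dr}\int_0^{2\pi}F(r\gamma(x))\,dx\Big|=\Big|\int_0^{2\pi}dF_{r\gamma}(Y)\,dx\Big|\lesssim(1-r)^{-1/2}.
$$
Thus $\int_0^{2\pi}F(r\gamma)dx$ remains bounded as $r\to1$. But $\int_0^{2\pi}W_a(r\gamma)dx\to\infty$ by monotone convergence, which is a contradiction.
\end{proof}

\section{Multipliers and Riesz potentials}\label{sec:HS}

\subsection{A majorizing measure}
Assume that $0<n-sp<1$ and $\|f\|_{\X}=1$. Fix $1<p_0<p$ and $\lambda,\delta>0$ such that
$$
n-sp_0<\lambda<\min\{1,n-s\},\qquad\delta(p_0-1)<\lambda-(n-sp_0).
$$
Let $f^*=M(|f|^{p_0})^{1/p_0}$ and $\Lambda_t(\z,\eta)=(1+|1-\z\ov\eta|/t)^{-n-1}$. For a suitable constant $c=c(n,s)$,
\begin{equation}\label{eqn:bt}
\I_s(f)=\int_0^\infty b_t\frac{dt}t,\qquad b_t(\z):=c\,t^{s-n}\int_\bB\Lambda_t(\z,\eta)f(\eta)\,d\sigma(\eta).
\end{equation}
We denote by $b_t^*$ the function $b_t$ that corresponds to $|f|$. For a positive measure $\mu$ on $\bB$ we put
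$$
D_t(\z)=t^{-\lambda}\int_\bB\Lambda_t(\z,\eta)\,d\mu(\eta).
$$

\begin{lem}\label{lem:mu}
There is a positive measure $\mu$ such that, for $\z\in\bB$, $t>0$ and $0<t_1<t_2\le1$,
\begin{align}
\mu(B(\z,t))&\lesssim t^\lambda\min\{1,t^sf^*(\z)\},\label{eqn:growth}\\
\int_{t_1}^{t_2}b^*_t(\z)\frac{dt}t&\lesssim1+\int_{t_1}^{t_2}D_t(\z)\frac{dt}t.\label{eqn:domin}
\end{align}
Moreover, $b_t^*+D_t\lesssim1$ for $t\le1$.
\end{lem}

\begin{proof}
We use a system of dyadic cubes on $\bB$ (see \cite{Ch}). A cube $Q$ of generation $j\ge0$ has size $\ell(Q)=\kappa^j$, where $0<\kappa<1$ is fixed. It is contained in a ball $B(\z_Q,C\ell(Q))$, and $\sigma(Q)\approx\ell(Q)^n$. Inclusions between cubes are understood in the tree of generations. Put
$$
m_Q=\ell(Q)^s\Big(\ell(Q)^{-n}\int_Q|f|^{p_0}d\sigma\Big)^{1/p_0}.
$$
Testing the trace inequality on $\mathbf 1_Q$ gives $m_Q\lesssim1$.

Let $\mathcal P$ be the family of cubes $Q$ such that $m_Q\ell(Q)^{-\delta}\ge m_S\ell(S)^{-\delta}$ for all cubes $S\supset Q$, and define
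$$
d\mu=\sum_{Q\in\mathcal P}m_Q\,\ell(Q)^{\lambda-n}\mathbf 1_Q\,d\sigma .
$$
For any cube $S$ with $m_S>0$, the definition of $\mathcal P$ and the choice of $\delta$ give
\begin{align*}
\sum_{Q\in\mathcal P,\,Q\subset S}m_Q\ell(Q)^\lambda
&\le m_S^{1-p_0}\sum_{Q\subset S}\Big(\frac{\ell(S)}{\ell(Q)}\Big)^{\delta(p_0-1)}\ell(Q)^{\lambda+sp_0-n}\int_Q|f|^{p_0}d\sigma\\
&\lesssim m_S\,\ell(S)^\lambda .
\end{align*}
If $m_S=0$ the sum vanishes. Adding the contribution of the larger cubes, we get
$$
\mu(S)\lesssim\ell(S)^\lambda\sum_{Q\supset S}m_Q\Big(\frac{\ell(S)}{\ell(Q)}\Big)^{n-\lambda}.
$$
For $t\le1$, the ball $B(\z,t)$ meets a bounded number of cubes $S$ with $\ell(S)\approx t$, and their ancestors satisfy $m_Q\lesssim\min\{1,\ell(Q)^sf^*(\z)\}$. Since $n-\lambda>s$, this proves \eqref{eqn:growth}. For $t>1$ we use the cubes of generation $0$. The bound $D_t\lesssim1$ follows from \eqref{eqn:growth}.

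Every cube $Q$ lies in some $S\in\mathcal P$ with $m_Q\le(\ell(Q)/\ell(S))^\delta m_S$. Indeed, it suffices to maximize $m_S\ell(S)^{-\delta}$ over $S\supset Q$. Also, if $t\le\ell(S)$, then
$$
t^{-n}\int_S\Lambda_t(\z,\eta)\,d\sigma(\eta)\lesssim\Lambda_{\ell(S)}(\z,\z_S)\approx\ell(S)^{-n}\int_S\Lambda_{\ell(S)}(\z,\eta)\,d\sigma(\eta).
$$
Hence, for $\kappa^{j+1}<t\le\kappa^j$,
$$
b_t^*(\z)\lesssim\sum_{\ell(Q)=\kappa^j}m_Q\,t^{-n}\int_Q\Lambda_t(\z,\eta)\,d\sigma(\eta)\lesssim\sum_{i=0}^j\kappa^{\delta(j-i)}D_{\kappa^i}(\z).
$$
In particular $b^*_t\lesssim1$. We sum over $j$, and use that $D_t\lesssim1$ and that $D_t\approx D_{t'}$ when $t\approx t'$. This gives \eqref{eqn:domin}.
\end{proof}

The restriction $\lambda<1$ is needed for the next lemma. Let
$$
k_t(z,\eta)=t^{-\lambda}\Big(1+\frac{1-z\ov\eta}t\Big)^{-n-2},\qquad\Phi_t(z)=\int_\bB k_t(z,\eta)\,d\mu(\eta).
$$

\begin{lem}\label{lem:positive}
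There are $c_1,C>0$ such that, on $\bB$ and for $0<t_1<t_2\le1$,
$$
\re\int_{t_1}^{t_2}\Phi_t\frac{dt}t\ge c_1\int_{t_1}^{t_2}D_t\frac{dt}t-C .
$$
\end{lem}

\begin{proof}
Let $x=1-\z\ov\eta\ne0$, so that $\re x\ge0$. By scaling and analytic continuation, $\int_0^\infty t^{-\lambda}(1+x/t)^{-n-2}dt/t$ is a positive constant times $x^{-\lambda}$. Moreover $\re x^{-\lambda}\ge\cos(\pi\lambda/2)|x|^{-\lambda}$. Put $y(t)=t^{-\lambda}(1+|x|/t)^{-n-1}$. Then, for some $c_1>0$ independent of $x$, the function $\psi(t)=\re k_t(\z,\eta)-c_1y(t)$ satisfies
$$
\int_0^\infty\psi(t)\frac{dt}t\ge0,\qquad|\psi|\lesssim y .
$$
We have $y(t)\approx t^{n+1-\lambda}|x|^{-n-1}$ for $t\le|x|$, and $y(t)\approx t^{-\lambda}$ for $t\ge|x|$. If $|x|\in[t_1,t_2]$, the integral of $|\psi|\,dt/t$ outside $[t_1,t_2]$ is therefore $O(y(t_1)+y(t_2))$. Otherwise the same bound holds for the integral over $[t_1,t_2]$. In both cases
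$$
\int_{t_1}^{t_2}\psi(t)\frac{dt}t\ge-C\big(y(t_1)+y(t_2)\big).
$$
It remains to integrate with respect to $\mu$ and to use $D_{t_1}+D_{t_2}\lesssim1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HS}}

\begin{proof}
{\bf Case $n-sp<1$.} By homogeneity we may assume $\|f\|_{\X}=1$. Let $0<\e<1$. For $0<t\le1$ define $u_t\in C(\bB)$ and $h_t\in A(\B)$ by
\begin{equation}\label{eqn:ode}
u_t=\int_t^1(b_r-h_r)\frac{dr}r,\qquad h_t(z)=\e\int_\bB k_t(z,\eta)u_t(\eta)\,d\mu(\eta).
\end{equation}
This is a linear differential equation in $C(\bB)$ with continuous coefficients on $(0,1]$, so it has a unique solution. We claim that $\|u_t\|_\infty\lesssim1$ if $\e$ is small. Fix $t_0>0$ and let $U=\max_{t_0\le t\le1}\|u_t\|_\infty$. In what follows $t_0\le t\le1$, and the constants do not depend on $t_0$ or $\e$.

For $\z,\xi,\eta\in\bB$, writing $\eta=\z+(\eta-\z)$ gives
$$
|(\z-\xi)\ov\eta|\le d(\z,\xi)^2+2d(\z,\xi)d(\z,\eta).
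$$
So, if $d(\z,\xi)t^{-1/2}$ is small, both $\Lambda_t(\cdot,\eta)$ and $t^\lambda k_t(\cdot,\eta)$ vary between $\z$ and $\xi$ by at most $Cd(\z,\xi)t^{-1/2}\Lambda_t(\z,\eta)$. Together with $b^*_t+D_t\lesssim1$, this shows that, for all $\z,\xi\in\bB$,
$$
|b_t(\z)-b_t(\xi)|+|h_t(\z)-h_t(\xi)|\lesssim(1+\e U)\,d(\z,\xi)\,t^{-1/2}.
$$
By integration, the same bound holds for $|u_t(\z)-u_t(\xi)|$. Since
$$
|k_t(\z,\eta)|\,d(\z,\eta)\,t^{-1/2}\lesssim t^{-\lambda}\Lambda_t(\z,\eta),
$$
we can replace $u_t(\eta)$ by $u_t(\z)$ in the definition of $h_t(\z)$, and obtain
$$
h_t=\e\,\Phi_tu_t+e_t\quad\text{on }\bB,\qquad|e_t|\lesssim\e(1+\e U)D_t .
$$

At each point of $\bB$ we therefore have $-t\p_tu_t=b_t-e_t-\e\Phi_tu_t$ and $u_1=0$. Hence
$$
u_t=\int_t^1\exp\Big(-\e\int_t^r\Phi_x\frac{dx}x\Big)(b_r-e_r)\frac{dr}r .
$$
By Lemma \ref{lem:positive} and \eqref{eqn:domin}, the modulus of the exponential is at most
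$$
C\exp\Big(-c\,\e\int_t^r(D_x+b_x^*)\frac{dx}x\Big).
$$
The integral of this expression against $(D_r+b^*_r)\,dr/r$ is $O(1/\e)$. It follows that $U\le C(\e^{-1}+1+\e U)$. We fix $\e$ with $C\e\le1/2$, and the claim is proved.

Now $\|h_t\|_{H^1}\lesssim t^{n-\lambda}\mu(\bB)$ and $\|b_t\|_{L^1}\lesssim t^s\|f\|_{L^1}$. So $h=\int_0^1h_t\,dt/t$ converges in $H^1$, and $u_t$ converges in $L^1$ to $\int_0^1b_t\,dt/t-h$ as $t\to0$. The part $t>1$ of \eqref{eqn:bt} is $O(\|f\|_{L^1})=O(1)$. Consequently $\|\I_s(f)-h\|_{L^\infty}\lesssim1$.

It remains to estimate the derivatives of $h$. Let $k=[s]+1$. For $z\in\Gamma(\z)$,
$$
|(1+R)^kh_t(z)|\lesssim\int_\bB\frac{t^{n+2-\lambda}\,d\mu(\eta)}{(t+|1-\z\ov\eta|+1-|z|)^{n+2+k}}.
$$
The sets $\{z\in\Gamma(\z):2^{-j-1}<1-|z|\le2^{-j}\}$ have uniformly bounded $\tau$-measure. By Minkowski's inequality, the function $G=\mathcal A((1-|z|^2)^{k-s}(1+R)^kh)$ satisfies
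$$
G(\z)\lesssim\int_\bB\int_0^1\frac{t^{n+2-\lambda}}{(t+|1-\z\ov\eta|)^{n+2+s}}\frac{dt}t\,d\mu(\eta)\lesssim\I_{n-\lambda-s}(\mu)(\z).
$$
Let $w\in A_1$. Proposition \ref{prop:known}\eqref{item:MW}, \eqref{eqn:growth} and the boundedness of $M$ on $L^{p/p_0}(w)$ give
$$
\int_\bB G^pw\,d\sigma\lesssim\int_\bB(f^*)^pw\,d\sigma\lesssim\int_\bB|f|^pw\,d\sigma .
$$
For $w=1$ this is $\|h\|_{H^p_s}\lesssim\|f\|_{L^p}$. By Proposition \ref{prop:known}\eqref{item:MV} we also have $\|G\|_{\X}\lesssim1$. Thus, for $g\in H^p_s$, \eqref{eqn:area} and \eqref{eqn:max} give
$$
\|g\,(1+R)^kh\|_{H^p_{s-k}}\lesssim\|G\,\I_s(|\phi|)\|_{L^p}\lesssim\|g\|_{H^p_s},
$$
that is, $\|h\|_{CF^{p,2}_s}\lesssim1$. The last assertion of \eqref{item:HS1} follows from \eqref{eqn:mult}.

\medskip
{\bf Case $n-sp\ge1$.} Here $n\ge2$. Let $K=\{\z\in\bB:|\z_1|=1\}$, $\varrho(\z)=1-|\z_1|^2$ and $L=\log(e/\varrho)$. Fix $1<b<p$ and put
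$$
f=\varrho^{-s}L^{-1},\qquad d\mu_0=\varrho^{-sp}L^{-b}d\sigma .
$$
Note that $\varrho(\z)\approx d(\z,K)^2$, and that the distribution of $\z_1$ has density proportional to $(1-|\z_1|^2)^{n-2}$ in the disc.

If $t\le c\varrho(\z)$ with $c$ small, then $\mu_0(B(\z,t))\lesssim t^n\varrho(\z)^{-sp}$. If $c\varrho(\z)<t\le2$, the ball lies in a ball of radius $Ct$ centered on $K$. Since $n-sp\ge1$, we get
$$
\mu_0(B(\z,t))\lesssim t\int_0^{\min\{Ct,1\}}\frac{x^{n-2-sp}}{\log^b(e/x)}\,dx\lesssim t^{n-sp}\log^{1-b}\frac{2e}t .
$$
Hence $\mu_0$ is finite and $\mathcal W(\mu_0)^{p-1}\lesssim L^{p-b}$. So $f^pd\sigma\lesssim\mathcal W(\mu_0)^{1-p}d\mu_0$, and $f\in\X$ by Proposition \ref{prop:known}\eqref{item:Wolff}.

For $\z\in K$ we have $\varrho(\eta)\le2|1-\z\ov\eta|$, and so
$$
\I_s(f)(\z)\gtrsim\int_\bB\frac{d\sigma(\eta)}{|1-\z\ov\eta|^n\log(2e/|1-\z\ov\eta|)}=\infty .
$$
By lower semicontinuity, $P[\I_s(f)](r\z)\to\infty$ as $r\to1$, uniformly for $\z\in K$. If $h\in H^1$ and $\I_s(f)-h\in L^\infty$, then also $\re h(r\z)\to\infty$ uniformly on $K$. This contradicts the mean value property on the disc bounded by $K$.
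\end{proof}

\section{Applications}\label{sec:appl}

We first show how the criterion of Theorem \ref{thm:main} can be checked. In the first example, Carleson's box condition appears with exponent $1$ in place of $n$. The other two majorants are equal to $1$ on the real ball and on a complex disc, respectively. They show that the answer is not decided by the dimension of the set where $a$ is large.

\begin{prop}\label{prop:examples}
Let $0<\theta<1/2$. The following majorants are admissible. The first two satisfy $[a]<\infty$, and the third does not.
\begin{enumerate}
\item $\displaystyle a(z)=c\int_\B\frac{(1-|z|^2)^\theta(1-|w|^2)}{|1-z\ov w|^{2+\theta}}\,d\mu(w)$, where $c>0$ is small and $\mu\neq0$ is a positive measure with $\mu(\{w:|1-\z\ov w|<t\})\le t$ for all $\z\in\bB$, $t>0$.
\item $a(z)=(1-|z|^2)^\theta\,|1-q(z)|^{-\theta}$, where $q(z)=z_1^2+\dots+z_n^2$.
\item $a(z)=(1-|z|^2)^\theta\,(1-|z_1|^2)^{-\theta}$.
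\end{enumerate}
\end{prop}

\begin{proof}
The first function is bounded by the growth condition on $\mu$, and the other two are at most $1$. The conditions \eqref{eqn:adm} follow from the Schwarz lemma and from $|1-x|\le2|1-rx|$ for $|x|\le1$, $0\le r\le1$. Let $t=1-|z|$, $\rho\in\M_z$, $\z\in I(z)$ and $V(\z)=W_a(\z)-W_a(|z|\z)$.

In the first case, integration in $r$ gives
$$
V(\z)\lesssim\int_\B\min\Big\{1,\frac t{|1-\z\ov w|}\Big\}^\theta\frac{1-|w|^2}{|1-\z\ov w|^2}\,d\mu(w).
$$
The points with $|1-\z\ov w|\ge t$ contribute $O(1)$. The others lie in $S=\{w:|1-z\ov w|\le9t\}$, and $\mu(S)\lesssim t$. Therefore
$$
\int_{I(z)}V\,d\rho\lesssim1+\int_S\int_\bB\re\frac{1+\z\ov w}{1-\z\ov w}\,d\rho(\z)\,d\mu(w)\le1+\frac{2\mu(S)}t\lesssim1 .
$$

In the second case,
$$
V(\z)\lesssim1+\log^+\frac t{|1-q(\z)|}\le1+\lim_{r\to1}\log\Big|1+\frac t{1-rq(\z)}\Big| .
$$
For $r<1$ the last logarithm is nonnegative and pluriharmonic near $\ov\B$, and its value at $z$ is at most $\log2$. Fatou's lemma gives $\int_{I(z)}V\,d\rho\lesssim1$.

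In the third case $W_a=\infty$ on the circle $\{|\z_1|=1\}$, whose normalized arc length belongs to $\M_0$.
\end{proof}

By \cite{PWY}, the corona theorem fails in $\B$ for two generators when $n\geq 2$. The next result shows that it holds when the Carleson estimate for the gradients, on which Wolff's proof rests, is valid for all representing measures. The same hypothesis gives a Fefferman-Stein decomposition into holomorphic functions.

\begin{prop}\label{prop:corona}
Let $a$ be an admissible majorant with $[a]<\infty$.
\begin{enumerate}
\item If $f_1,f_2\in H^\infty$, $\inf(|f_1|+|f_2|)>0$ and $\|df_1\|^2+\|df_2\|^2\lesssim a$, then $f_1g_1+f_2g_2=1$ for some $g_1,g_2\in H^\infty$.
\item If $g$ is holomorphic and $\|dg\|^2\lesssim a$, then $g=g_1+g_2$, where $g_1,g_2$ are holomorphic and $\re g_1$ and $\operatorname{Im}g_2$ are bounded.
\end{enumerate}
\end{prop}

\begin{proof}
Let $|f|^2=|f_1|^2+|f_2|^2$ and $\omega=|f|^{-4}(\ov f_1\,\ov{df_2}-\ov f_2\,\ov{df_1})$. Then $\db(\ov f_1|f|^{-2})=-f_2\omega$ and $\db(\ov f_2|f|^{-2})=f_1\omega$, so $\db\omega=0$. Since $\omega$ is the pull-back by $(f_1,f_2)$ of a smooth form on $\C^2\setminus\{0\}$, we have $\|\omega\|^2+\|d\omega\|\lesssim a$. Theorem \ref{thm:main}\eqref{item:wolff} gives a bounded $u$ with $\db u=\omega$. We take $g_1=\ov f_1|f|^{-2}+f_2u$ and $g_2=\ov f_2|f|^{-2}-f_1u$.

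For the second assertion let $u$ be a bounded solution of $\db u=\ov{dg}$. Then $h=\ov g-u$ is holomorphic, and we take $g_1=(g-h)/2$ and $g_2=(g+h)/2$.
\end{proof}

The last application is a substitute for outer functions in the multiplier algebra.

\begin{prop}
Let $1<p<\infty$, $s>0$ and $0<n-sp<1$. If $f\in\X$ is real and $\I_s(f)$ is bounded, there is an invertible element $g$ of $Mult(H^p_s)$ such that
$$
\big|\log|g|-\I_s(f)\big|\le C(n,p,s)\|f\|_{\X}\quad\text{a.e. on }\bB .
$$
\end{prop}

\begin{proof}
Take $g=e^h$, where $h$ is the multiplier given by Theorem \ref{thm:HS}.
\end{proof}

\section{Proof of Theorem \ref{thm:formula}}\label{sec:formula}

\subsection{A division lemma}
The following lemma is an invariant form of Leibenzon's solution of Gleason's problem (see \cite[Section 6.6]{Ru}).

\begin{lem}\label{lem:gleason}
For each $i$ there is a $(1,0)$-form $L_i$ in the variable $w$, with coefficients holomorphic in $(z,w)\in\B\times\Delta_i$, such that
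$$
L_i(z-w)=E_i(z)-E_i(w),\qquad\|L_i\|(w)\lesssim1 .
$$
\end{lem}

\begin{proof}
Let $G$ be holomorphic with $|G|\le1$. For $z\in\B$ and $|w|<1/4$ put $x_t=w+t(z-w)$ and
$$
L^G_{z,w}(X)=\int_0^1dG_{x_t}(X)\,dt .
$$
Then $L^G_{z,w}(z-w)=G(z)-G(w)$. We claim that $|L^G_{z,w}(X)|\lesssim|X|$.

This is clear if $|z|\le1/2$. Otherwise $|(z-w)\ov z|\ge1/8$, and we can write $X=\alpha(z-w)+Y$ with $Y\ov z=0$ and $|\alpha|+|Y|\lesssim|X|$. The first term contributes at most $2|\alpha|$. For the second, $|Y\ov x_t|\le(1-t)|Y|$ and $1-|x_t|\ge\frac34(1-t)$. Hence
$$
|dG_{x_t}(Y)|\le|Y|_{x_t}\lesssim(1-t)^{-1/2}|Y|,
$$
and the claim follows.

Now let $\varphi=\varphi_{w_i}$ and $G=E_i\circ\varphi$. We have $|\varphi(w)|<1/4$ on $\Delta_i$. Since $\varphi$ is an affine map divided by $1-z\ov w_i$,
$$
\varphi(z)-\varphi(w)=\frac{1-w\ov w_i}{1-z\ov w_i}\,\varphi'(w)(z-w).
$$
The scalar factor is uniformly bounded on $\B\times\Delta_i$, and $|\varphi'(w)X|\le|X|_w$. So we may take
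$$
L_i(X)=\frac{1-w\ov w_i}{1-z\ov w_i}\,L^G_{\varphi(z),\varphi(w)}\big(\varphi'(w)X\big).\qedhere
$$
\end{proof}

\subsection{The weighted Cauchy-Fantappi\`e formula}
We state the formula of \cite{BA} in the form given in \cite{An}. Fix $z\in\B$; all forms and derivatives refer to the variable $w$. Let $\iota$ be the contraction with $2\pi i\sum_j(w_j-z_j)\p/\p w_j$, and let $\nabla=\iota-\db$.

A \emph{weight} is a smooth form $g=g_{0,0}+\dots+g_{n,n}$ on $\B$ with $\nabla g=0$ and $g_{0,0}(z)=1$. Products of weights are weights. If $Q$ is a smooth $(1,0)$-form, the positive integer powers of $1+\nabla Q$ are weights, and so are the negative ones when $1+\iota Q$ has no zeros.

Let $\xi$ be a smooth $(1,0)$-form with $|\xi|\lesssim|w-z|$ and $|\iota\xi|\gtrsim|w-z|^2$ on compact subsets of $\B$. Put
$$
U=\sum_{j=1}^n\frac{\xi\wedge(\db\xi)^{j-1}}{(\iota\xi)^j},\qquad\mathcal K=(U\wedge g)_{n,n-1}.
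$$
Then, for $f\in C^1(\ov\B)$ and $|z|<r<1$,
\begin{equation}\label{eqn:BA}
f(z)=\int_{|w|<r}f\,g_{n,n}+\int_{|w|<r}\mathcal K\wedge\db f+\int_{|w|=r}f\,\mathcal K .
\end{equation}

\subsection{Proof of Theorem \ref{thm:formula}}

\begin{proof}
Let $\eta=(1-|w|^2)^{-1}\sum_j\ov w_jdw_j$. Then $\|\eta\|\le1$ and $\|\db\eta\|\lesssim1$. We take for $\xi$ the form dual to $V=w-z$ in the invariant metric:
$$
\xi=\xi_0+m\eta,\qquad\xi_0=\frac{\sum_j\ov V_jdw_j}{1-|w|^2},\qquad m=\frac{w\ov V}{1-|w|^2}.
$$
We have $\iota\xi=2\pi i|V|_w^2$, $\|\xi_0\|\le|V|_w$, $|m|\le|V|_w$ and
$$
\db\xi_0=\frac{\sum_jd\ov w_j\wedge dw_j}{1-|w|^2}+\ov\eta\wedge\xi_0,\qquad\db m=(1+m)\ov\eta .
$$
Hence $\|\xi\|\lesssim|V|_w$ and $\|\db\xi\|\lesssim1+|V|_w$. By \eqref{eqn:cosh}, $|V|_w\ge|\varphi_w(z)|/2$, and so
\begin{equation}\label{eqn:U}
\|U\|\lesssim1+|V|_w^{1-2n}\lesssim|\varphi_w(z)|^{1-2n}.
\end{equation}

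We use two weights. Since $1+\iota\eta/(2\pi i)=1/J$, the first is
$$
g^1=\Big(1+\frac{\nabla\eta}{2\pi i}\Big)^{-N}=\sum_{j=0}^n\binom{N+j-1}jJ^{N+j}\Big(\frac{\db\eta}{2\pi i}\Big)^j,
$$
and $\|g^1\|\lesssim|J|^N$. For the second, put
$$
E(z,w)=\sum_l\chi_l(w)\frac{E_l(z)}{E_l(w)},\qquad Q=-\frac1{2\pi i}\sum_l\frac{\chi_l(w)}{E_l(w)}\,L_l .
$$
Lemma \ref{lem:gleason} gives $1+\iota Q=E$. Since $L_l/E_l(w)$ is holomorphic in $w$, the operator $\db$ acts only on the functions $\chi_l$, and therefore $\|\db Q\|\lesssim1$. Also $|E|\le1/c$. Let
$$
g^2=(1+\nabla Q)^n=(E-\db Q)^n,\qquad g=g^1\wedge g^2 .
$$

The weight $g$ is holomorphic in $z$, and $\|g\|\lesssim|J|^N$. Only its components of bidegree at most $(n-1,n-1)$ enter in $\mathcal K$, and each of them contains a factor $E$. With \eqref{eqn:U} this gives
\begin{equation}\label{eqn:K}
\|\mathcal K\|\lesssim\frac{|J(z,w)|^N}{|\varphi_w(z)|^{2n-1}}\,|E(z,w)|.
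\end{equation}
Define $T\omega(z)=\int_\B\mathcal K\wedge\omega$. Since $\tau$ is a constant multiple of the volume of the invariant metric, \eqref{eqn:T} follows from \eqref{eqn:K}.

It remains to check that $\db T\omega=\omega$. Assume first that $\omega=\db f$ with $f\in C^1(\ov\B)$. For fixed $z$, the Euclidean coefficients of $\mathcal K$ are $O((1-|w|)^{N-2n+1})$ near $\bB$. So the boundary term in \eqref{eqn:BA} tends to $0$ as $r\to1$, and $f-T\omega=\int_\B f\,g_{n,n}$. This integral converges locally uniformly in $z$ and is thus holomorphic.

In general, let $\omega_r$ be the pull-back of $\omega$ by $w\mapsto rw$, $r<1$. It is smooth and $\db$-closed in a larger ball, hence of the type just treated. Moreover $\|\omega_r\|\le\sup\|\omega\|$, and $\omega_r\to\omega$ locally uniformly as $r\to1$. By \eqref{eqn:K}, $\int\|\mathcal K\|d\tau$ is locally bounded in $z$. Therefore $T\omega_r\to T\omega$ pointwise and locally boundedly, and $\db T\omega=\omega$ in the sense of distributions.
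\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M. Andersson, \emph{Integral representation with weights I}, Math. Ann. \textbf{326} (2003), 1--18.

\bibitem{Be1} B. Berndtsson, \emph{$\db_b$ and Carleson type inequalities}, Complex Analysis II, Lecture Notes in Math. 1276, Springer, 1987, 42--54.

\bibitem{Be2} B. Berndtsson, \emph{Uniform estimates with weights for the $\db$-equation}, J. Geom. Anal. \textbf{7} (1997), 195--215.

\bibitem{BA} B. Berndtsson and M. Andersson, \emph{Henkin-Ramirez formulas with weight factors}, Ann. Inst. Fourier \textbf{32} (1982), no. 3, 91--110.

\bibitem{BB} J. Bourgain and H. Brezis, \emph{On the equation $\operatorname{div}Y=f$ and application to control of phases}, J. Amer. Math. Soc. \textbf{16} (2003), 393--426.

\bibitem{Ca} L. Carleson, \emph{Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. \textbf{76} (1962), 547--559.

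\bibitem{CFO} C. Cascante, J. F\`abrega and J. M. Ortega, \emph{On multipliers for Hardy-Sobolev spaces and holomorphic potentials}, arXiv:1305.7350.

\bibitem{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. \textbf{60/61} (1990), 601--628.

\bibitem{CV} W. S. Cohn and I. E. Verbitsky, \emph{Nonlinear potential theory on the ball, with applications to exceptional and boundary interpolation sets}, Michigan Math. J. \textbf{42} (1995), 79--97.

\bibitem{CSW} \c S. Costea, E. T. Sawyer and B. D. Wick, \emph{The corona theorem for the Drury-Arveson Hardy space and other holomorphic Besov-Sobolev spaces on the unit ball in $\C^n$}, Anal. PDE \textbf{4} (2011), 499--550.

\bibitem{DLT} R. X. Dong, S.-Y. Li and J. N. Treuer, \emph{Sharp pointwise and uniform estimates for $\db$}, Anal. PDE \textbf{16} (2023), 407--431.

\bibitem{Ed} T. Edlund, \emph{Complete pluripolar curves and graphs}, Ann. Polon. Math. \textbf{84} (2004), 75--86.

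\bibitem{Gam} T. W. Gamelin, \emph{Uniform algebras}, Prentice-Hall, 1969.

\bibitem{Gar} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem{GL} H. Grauert and I. Lieb, \emph{Das Ramirezsche Integral und die L\"osung der Gleichung $\db f=\alpha$ im Bereich der beschr\"ankten Formen}, Rice Univ. Stud. \textbf{56} (1970), no. 2, 29--50.

\bibitem{He} G. M. Henkin, \emph{Integral representation of functions in strongly pseudoconvex regions, and applications to the $\db$-problem}, Mat. Sb. \textbf{82} (1970), 300--308.

\bibitem{Jo} P. W. Jones, \emph{$L^\infty$ estimates for the $\db$ problem in a half-plane}, Acta Math. \textbf{150} (1983), 137--152.

\bibitem{LMP} N. Levenberg, G. Martin and E. A. Poletsky, \emph{Analytic disks and pluripolar sets}, Indiana Univ. Math. J. \textbf{41} (1992), 515--532.

\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, \emph{Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers}, Ark. Mat. \textbf{33} (1995), 81--115.

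\bibitem{MW} B. Muckenhoupt and R. L. Wheeden, \emph{Weighted norm inequalities for fractional integrals}, Trans. Amer. Math. Soc. \textbf{192} (1974), 261--274.

\bibitem{NR} A. Nagel and W. Rudin, \emph{Local boundary behavior of bounded holomorphic functions}, Canad. J. Math. \textbf{30} (1978), 583--592.

\bibitem{OF} J. M. Ortega and J. F\`abrega, \emph{Multipliers in Hardy-Sobolev spaces}, Integral Equations Operator Theory \textbf{55} (2006), 535--560.

\bibitem{PWY} W. Pan, Z. Wang and J. Yu, \emph{Two-generator corona counterexamples on products of domains with $C^2$ boundary}, arXiv:2612.51175.

\bibitem{PW} C. P\'erez and R. L. Wheeden, \emph{Uncertainty principle estimates for vector fields}, J. Funct. Anal. \textbf{181} (2001), 146--188.

\bibitem{Ru} W. Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, 1980.

\bibitem{Uc} A. Uchiyama, \emph{A constructive proof of the Fefferman-Stein decomposition of $BMO(\R^n)$}, Acta Math. \textbf{148} (1982), 215--241.

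\bibitem{Va} N. Th. Varopoulos, \emph{$BMO$ functions and the $\db$-equation}, Pacific J. Math. \textbf{71} (1977), 221--273.

\bibitem{WY} Y. Wang and P.-L. Yung, \emph{A subelliptic Bourgain-Brezis inequality}, J. Eur. Math. Soc. \textbf{16} (2014), 649--693.

\bibitem{Xi} J. Xiao, \emph{The $\db$-problem for multipliers of the Sobolev space}, Manuscripta Math. \textbf{97} (1998), 217--232.

\end{thebibliography}

\end{document}
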